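# Log-convexity of every order: linear triangular recurrences and the Apéry polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every triangle defined by a recurrence with nonnegative linear weights preserves Hankel total positivity of order $r$, for every $r$. The same holds for the Narayana and squared binomial triangles. The transformation conjectures of Liu and Wang correspond to $r=2$. It follows that the row polynomials of the Graham–Knuth–Patashnik recurrence form a Stieltjes moment sequence for all nonnegative values of their seven variables. This is the real-parameter form of a conjecture of Sokal. We also prove Sokal's conjecture that the Apéry polynomials form a Stieltjes moment sequence for every $x\ge1$, and show that this threshold is sharp.

## 1. Introduction

Call a real sequence $(a_n)_{n\ge0}$ *log-convex of order $r$* if all minors of size at most $r$ of its Hankel matrix $(a_{i+j})$ are nonnegative. Order 2 is ordinary log-convexity. A sequence is log-convex of every order if and only if it is a *Stieltjes moment sequence*, that is, $a_n=\int_0^\infty\lambda^n\,d\mu$ for a positive measure $\mu$. Such sequences are also infinitely log-convex [6].

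Liu and Wang [1] studied the Graham–Knuth–Patashnik (GKP) triangles
$$T(n,k)=(\alpha n+\beta k+\gamma)\,T(n-1,k)+(\alpha' n+\beta' k+\gamma')\,T(n-1,k-1),\tag{1}$$
with $T(0,k)=\delta_{k0}$, and their row polynomials $T_n(x)=\sum_kT(n,k)x^k$. The weights in (1) are nonnegative on the whole triangle exactly when
$$\alpha,\quad \alpha+\beta,\quad \alpha+\gamma,\quad \alpha',\quad \alpha'+\beta',\quad \alpha'+\beta'+\gamma'\ \ge 0.\tag{2}$$

Under (2) and a further inequality, they proved that $(T_n(x))$ is coefficientwise log-convex. They showed that the binomial and Stirling transformations preserve log-convexity. Their conjectures predict the same for the Narayana, squared binomial and Eulerian triangles.

### Previous results

**Transformations.** The Narayana and squared binomial conjectures were proved in [2, 3]. The Eulerian conjecture was proved in 2026 by Gao, Liu and Wang [4], whose theorem covers all suitably monotone weights. Independently, Liu and Pei [5] proved a version with two input sequences. All of these results concern order 2. Wang and Zhu [6] showed that several particular triangles, including these three, preserve Stieltjes moment sequences. That does not imply preservation of any finite order.

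**GKP polynomials.** Sokal [7, 8] conjectured that every Hankel minor of $(T_n(x))$ has nonnegative coefficients in $x,\alpha,\beta,\gamma,\alpha',\beta',\gamma'$. Salas [9] proved this for minors of size 2. Results for all sizes were known for special families of parameters; see [8, 10, 11, 12]. To my knowledge, even the nonnegativity of the values of these minors was open in general.

**Apéry polynomials.** Let
$$A_n(x)=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2x^k .$$
Sokal [7] (see also [6]) conjectured that $(A_n(x))$ is a Stieltjes moment sequence for every $x\ge1$. He also conjectured, more strongly, that its Hankel minors have nonnegative coefficients in $x-1$. Edgar [13] proved the case $x=1$.

### New results

Fix real numbers $a_{ij},c_j\ge0$ for $1\le i,j\le d$. Give the step $\mathbf k\to\mathbf k+\mathbf e_j$ in $\mathbb N^d$ the weight
$$w_j(\mathbf k)=c_j+\sum_i a_{ij}k_i .$$
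The weight of a path is the product of its step weights. Let $T(\mathbf k)$ be the total weight of the paths from $\mathbf 0$ to $\mathbf k$.

**Theorem A.** *Let $r\ge1$. If the sequences $u^{(1)},\dots,u^{(d)}$ are log-convex of order $r$, then so is*
$$z_n=\sum_{k_1+\dots+k_d=n}T(\mathbf k)\,u^{(1)}_{k_1}\cdots u^{(d)}_{k_d}.$$

The case $d=2$ and its proof give the following.

**Theorem B.** *Let $T$ be the triangle (1).*

1. *Assume (2). If $u$ and $v$ are log-convex of order $r$, then so is $z_n=\sum_kT(n,k)u_kv_{n-k}$.*
2. *Assume (2). Then $(T_n(x))$ is a Stieltjes moment sequence for every $x\ge0$.*
3. *As a polynomial in all seven indeterminates, each determinant $\det(T_{n+i+j}(x))_{0\le i,j<r}$ is a sum of terms of the form monomial $\times$ square.*
4. *For fixed $x,\alpha,\beta,\alpha',\beta'\ge0$, every Hankel minor of $(T_n(x))$ has nonnegative coefficients as a polynomial in $\gamma,\gamma'$.*

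This covers the Eulerian triangles of types A and B, their coloured and higher-order versions, and the Stirling, Lah, Bessel and Ward triangles. The other two conjectures of Liu and Wang also hold at every order.

**Theorem C.** *Let $m\ge2$ be an integer and put $b_n=n!\,(m/2)_n$, where $(\cdot)_n$ is the rising factorial. If $u$ and $v$ are log-convex of order $r$, then so is*
$$z_n=\sum_{k=0}^n\frac{b_n}{b_k\,b_{n-k}}\,u_kv_{n-k}.$$

For $m=2$ the coefficients are $\binom nk^2$. For $m=4$ they are the Narayana numbers $N(n+1,k+1)$.

**Theorem D.** *For $x>0$, the sequence $(A_n(x))_{n\ge0}$ is a Stieltjes moment sequence if and only if $x\ge1$.*

**What is not proved.** The fully coefficientwise forms of Sokal's two conjectures remain open. Theorems B(2) and D settle their real-parameter forms. Theorem B(4) is coefficientwise in only two of the seven variables.

## 2. A sum-of-squares criterion

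Call the matrices $(a_{n+i+j})_{0\le i,j<r}$, for $n\ge0$, the *$r$-windows* of the sequence $a$. The first lemma is standard; compare [14].

**Lemma 1.** *A sequence is log-convex of order $r$ if and only if all its $r$-windows are positive semidefinite.*

*Proof.* If the sequence is log-convex of order $r$, then each window is symmetric with nonnegative principal minors, so it is positive semidefinite.

Conversely, suppose that the windows are positive semidefinite, and let $\varepsilon>0$. Since $n!=\int_0^\infty t^ne^{-t}dt$, the windows of $a_n+\varepsilon\,n!$ are positive definite. Every Hankel minor of size at most $r$ with consecutive rows and consecutive columns is a leading principal minor of a window, so it is positive. By Fekete's criterion [15, Ch. 2], positivity of these minors implies positivity of all minors of size at most $r$. Now let $\varepsilon\to0$. ∎

**Lemma 2.** *Let $P_n\in\mathbb R[x_1,\dots,x_d]$. Suppose that for each $n$ there is a finite representation*
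$$P_{n+i+j}=\sum_\nu p_\nu\,v_{\nu,i}\,v_{\nu,j}\qquad(0\le i,j<r),\tag{3}$$
*where each $p_\nu$ has nonnegative coefficients and each $v_{\nu,i}$ has degree less than $r$ in every variable. Let $u^{(1)},\dots,u^{(d)}$ be log-convex of order $r$, and define a linear functional by $\Phi(\mathbf x^{\mathbf k})=\prod_ju^{(j)}_{k_j}$. Then $(\Phi(P_n))$ is log-convex of order $r$.*

*Proof.* Consider the quadratic form $g\mapsto\Phi(\mathbf x^{\mathbf k}g^2)$ on polynomials of degree less than $r$ in every variable. Its matrix in the monomial basis is a Kronecker product of $r$-windows of the sequences $u^{(j)}$. So it is positive semidefinite. For real $h_0,\dots,h_{r-1}$ we therefore have
$$\sum_{i,j}h_ih_j\,\Phi(P_{n+i+j})=\sum_\nu\Phi\Big(p_\nu\Big(\sum_ih_iv_{\nu,i}\Big)^2\Big)\ge0 .$$
Apply Lemma 1. ∎

## 3. Linear weights

### The structure theorem

Let $\mathcal R$ be the ring of real polynomials in $x_1,\dots,x_d$ and possibly further indeterminates, which serve as parameters. Let $\mathcal R_+$ be the set of polynomials with nonnegative coefficients. In this section, "degree" means total degree in $x_1,\dots,x_d$.

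**Theorem 3.** *Let $\ell_0,\dots,\ell_d\in\mathcal R_+$ have degree at most $\delta$, and let $P_0\in\mathcal R_+$. Put*
$$D=\sum_{i=1}^dx_i\ell_i\frac{\partial}{\partial x_i},\qquad P_n=(D+\ell_0)^nP_0 .$$
*Then for all $n\ge0$ and $r\ge1$ there is a representation (3) with $p_\nu\in\mathcal R_+$, $v_{\nu,i}\in\mathcal R$ and $\deg v_{\nu,i}\le\delta i$.*

*Proof.* All series below are formal.

*Step 1: a cone of kernels.* Call $v(t)\in\mathcal R[[t]]$ *admissible* if, for every $i$, its coefficient of $t^i$ has degree at most $\delta i$. Admissible series form a ring. This ring is closed under $\int_0^t$, and under exponentiation of series without constant term.

Let $\mathcal C_r$ be the set of series in $\mathcal R[[s,t]]$ that are congruent, modulo the ideal $(s^r,t^r)$, to a finite sum
$$\sum_\nu p_\nu\,v_\nu(s)\,v_\nu(t),\qquad p_\nu\in\mathcal R_+,\quad v_\nu\text{ admissible}.$$
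These sets have three properties.

- (a) $\mathcal C_r$ contains $\mathcal R_+$ and is closed under sums and products.
- (b) If $K\in\mathcal C_r$, then $\int_0^s\!\int_0^tK\in\mathcal C_{r+1}$. Indeed, double integration maps $(s^r,t^r)$ into $(s^{r+1},t^{r+1})$.
- (c) If $K\in\mathcal C_r$ is divisible by $st$, then $e^K\in\mathcal C_r$. Indeed, $e^K\equiv\sum_{j<r}K^j/j!$.

*Step 2: the flow of $D$.* For $p\in\mathcal R$ put $\widehat p(t)=\sum_n(D^np)\,t^n/n!$. Since $D$ is a derivation, $p\mapsto\widehat p$ is a ring homomorphism, and $\widehat p\,'=\widehat{Dp}$.

Let $\ell\in\mathcal R_+$ have degree at most $\delta$, and put
$$\Lambda_\ell(t)=\int_0^t\widehat\ell(\sigma)\,d\sigma,\qquad E_\ell(t)=\exp\Lambda_\ell(t).$$
Since $\deg D^n\ell\le\delta(n+1)$, both series are admissible. From $Dx_i=x_i\ell_i$ we get
$$\widehat{x_i}(t)=x_i\,E_{\ell_i}(t).\tag{4}$$
Since $\Lambda_\ell''=\widehat{D\ell}$ and $\Lambda_\ell(0)=0$, we also have
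$$E_\ell(s+t)=E_\ell(s)\,E_\ell(t)\,\exp\left(\int_0^s\!\!\int_0^t\widehat{D\ell}(\sigma+\tau)\,d\tau\,d\sigma\right).\tag{5}$$
Identity (5) is familiar from the theory of infinitely divisible laws. Here (4) lets us feed it back into itself.

*Step 3: induction on $r$.* We claim that $E_\ell(s+t)\in\mathcal C_r$ for every $r$ and every $\ell$ as in Step 2. For $r=1$ the series is congruent to $1$, so the claim holds.

Assume the claim for $r$. By (4), $\widehat{x_i}(s+t)\in\mathcal C_r$ for every $i$. By (a) and the homomorphism property,
$$\widehat p(s+t)\in\mathcal C_r\qquad\text{for every }p\in\mathcal R_+.\tag{6}$$
Apply this to $p=D\ell\in\mathcal R_+$. By (b), the double integral in (5) lies in $\mathcal C_{r+1}$, and it is divisible by $st$. By (c), (a) and (5), $E_\ell(s+t)\in\mathcal C_{r+1}$. So the claim and (6) hold for all $r$.

*Step 4: conclusion.* For $p\in\mathcal R$, the derivative of $\widehat p\,E_{\ell_0}$ is $\widehat q\,E_{\ell_0}$, where $q=(D+\ell_0)p$. Taylor's formula gives
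$$\sum_{i,j\ge0}P_{n+i+j}\frac{s^it^j}{i!\,j!}=\widehat{P_n}(s+t)\,E_{\ell_0}(s+t).$$
Since $P_n\in\mathcal R_+$, the right side lies in $\mathcal C_r$. Comparing coefficients of $s^it^j/(i!\,j!)$ for $i,j<r$ gives (3). ∎

### Proof of Theorem A

Take $P_0=1$, $\ell_0=\sum_jc_jx_j$ and $\ell_i=\sum_ja_{ij}x_j$. Then
$$(D+\ell_0)\,\mathbf x^{\mathbf k}=\sum_jw_j(\mathbf k)\,\mathbf x^{\mathbf k+\mathbf e_j},$$
so $P_n=\sum_{|\mathbf k|=n}T(\mathbf k)\mathbf x^{\mathbf k}$. Theorem 3 with $\delta=1$ gives (3) with $\deg v_{\nu,i}\le i<r$. Now apply Lemma 2. ∎

### Proof of Theorem B

Identify the entry $(n,k)$ with the lattice point $(k,l)$, where $l=n-k$. By (1), the steps $k\to k+1$ and $l\to l+1$ have the respective weights
$$(\alpha'+\beta')k+\alpha'l+(\alpha'+\beta'+\gamma')\qquad\text{and}\qquad(\alpha+\beta)k+\alpha l+(\alpha+\gamma).$$
Under (2), Theorem A applies and gives part 1. Taking $u_k=x^k$ and $v_k=1$ gives part 2.

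In the variables $x,y$, the corresponding linear forms are
$$\ell_1=(\alpha'+\beta')x+(\alpha+\beta)y,\qquad \ell_2=\alpha'x+\alpha y,\qquad \ell_0=\ell_*+\gamma'x+\gamma y,$$
where $\ell_*=(\alpha'+\beta')x+\alpha y$. They lie in $\mathcal R_+$ when the six parameters are indeterminates. So Theorem 3 and the Cauchy–Binet formula give
$$\det(P_{n+i+j})_{0\le i,j<r}=\sum_{|S|=r}\Big(\prod_{\nu\in S}p_\nu\Big)\Big(\det(v_{\nu,i})_{\nu\in S,\ 0\le i<r}\Big)^2 .$$
Setting $y=1$ proves part 3.

For part 4 we use Zhu's multivariate lifting theorem [12]:

> If $F(t),K_1'(t),\dots,K_m'(t)$ are exponential generating functions of Stieltjes moment sequences and $K_j(0)=0$, then the sequence with exponential generating function $F(t)\exp\big(\sum_jy_jK_j(t)\big)$ has all Hankel minors in $\mathbb R_{\ge0}[y_1,\dots,y_m]$.

The derivation $D$ does not involve $\gamma$ or $\gamma'$, and at $y=1$ we have
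$$\sum_nT_n(x)\frac{t^n}{n!}=E_{\ell_*}(t)\,\exp\Big(\gamma'\!\int_0^t\widehat x+\gamma\!\int_0^t\widehat y\Big).$$
Evaluating (3) at a nonnegative point gives positive semidefinite windows. Hence, by Theorem 3 and Lemma 1, each of $E_{\ell_*}$, $\widehat x$ and $\widehat y$ generates a Stieltjes moment sequence. Zhu's theorem now gives part 4. ∎

### Two complements

Polynomial derivations with nonnegative coefficients are the "context-free grammars" of enumerative combinatorics [16]. For them, the first log-convexity inequality forces all the others.

**Corollary 4.** *Let $D=\sum_ip_i\,\partial/\partial x_i$ with $p_i\in\mathbb R_{\ge0}[\mathbf x]$. The following are equivalent.*

1. *For every $i$, $x_i\,D^2x_i\ge(Dx_i)^2$ on $(0,\infty)^d$.*
2. *For every $i$, $x_i$ divides $p_i$.*
3. *For every $f\in\mathbb R_{\ge0}[\mathbf x]$, the sequence $(D^nf)_{n\ge0}$ is a Stieltjes moment sequence at every point of $[0,\infty)^d$.*

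*Proof.* Letting $x_i\to0$ in condition 1 shows that $p_i$ vanishes on $x_i=0$, which is condition 2. Theorem 3 and Lemma 1 give $2\Rightarrow3$. Taking $f=x_i$ gives $3\Rightarrow1$. ∎

**Remark.** At order 2, monotone weights suffice [4]. At order 3 they do not. For the triangle $T(n,k)=k^2T(n-1,k)+T(n-1,k-1)$, the moment sequence $4^k$ is mapped to $1,4,20,148,1492,\dots$, whose leading $3\times3$ Hankel determinant is $-256$.

## 4. Proof of Theorem C

We use Kingman's sums of random vectors [17]. Let $U,U'$ be independent and uniform on the unit sphere of $\mathbb R^m$. For $x,y\ge0$ put $V=\sqrt x\,U+\sqrt y\,U'$.

Every bounded rotation-invariant random vector $W$ satisfies
$$\mathbb E\,e^{2\langle\theta,W\rangle}=\sum_n\frac{\mathbb E|W|^{2n}}{b_n}\,|\theta|^{2n},$$
because $\mathbb E\langle\theta,U\rangle^{2n}=|\theta|^{2n}(1/2)_n/(m/2)_n$. Multiplying the series of the two summands of $V$ gives
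$$P_n(x,y):=\mathbb E|V|^{2n}=\sum_k\frac{b_n}{b_kb_{n-k}}\,x^ky^{n-k}.$$
By Lemma 2, it suffices to construct a representation (3) for these polynomials.

Let $\mathcal Y$ be a basis of the real harmonic polynomials on $\mathbb R^m$, homogeneous and orthonormal on the sphere. We use two standard facts.

- The products $|\xi|^{2a}Y(\xi)$, with $a\ge0$ and $Y\in\mathcal Y$, form a basis of all polynomials. Moreover,
$$\Delta\big(|\xi|^{2a}Y\big)=2a\,(2a+2\deg Y+m-2)\,|\xi|^{2a-2}Y .$$
Hence $\Delta^{i+1}f=0$ if and only if the expansion of $f$ involves only terms with $a\le i$.
- If $\mathcal Y_n$ is the set of elements of degree $n$, then $\sum_{H\in\mathcal Y_n}H(\xi)^2=|\mathcal Y_n|\,|\xi|^{2n}$. This set is nonempty because $m\ge2$.

Fix $n$. For $H\in\mathcal Y_n$ put $f_{H,i}(\xi)=|\xi|^{2i}H(\xi)$, so that $\Delta^{i+1}f_{H,i}=0$. The Laplacian commutes with translations, so $f_{H,i}(\xi+\xi')$ is annihilated by both $\Delta_\xi^{i+1}$ and $\Delta_{\xi'}^{i+1}$. Therefore
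$$f_{H,i}(\xi+\xi')=\sum_{Y,Y'\in\mathcal Y}v_{H,Y,Y',i}\big(|\xi|^2,|\xi'|^2\big)\,Y(\xi)\,Y'(\xi'),$$
a finite sum in which each $v_{H,Y,Y',i}$ has degree at most $i$ in each variable. By the second fact and orthonormality,
$$\begin{aligned}P_{n+i+j}(x,y)&=\frac1{|\mathcal Y_n|}\sum_H\mathbb E\big[f_{H,i}(V)\,f_{H,j}(V)\big]\\&=\frac1{|\mathcal Y_n|}\sum_{H,Y,Y'}x^{\deg Y}y^{\deg Y'}\,v_{H,Y,Y',i}(x,y)\,v_{H,Y,Y',j}(x,y).\end{aligned}$$
This is the required representation. ∎

## 5. Proof of Theorem D

We express the generating function of $A_n(x)$ through the Green function of an anisotropic cubic lattice. For $x=1$, the link between Apéry numbers and the cubic lattice goes back to Peters and Stienstra [18]. We then continue the Green function through the middle of its cut, and show that its imaginary part keeps its sign when $x\ge1$.

Let $c,c_1,c_2,c_3$ be independent copies of $\cos\theta$, with $\theta$ uniform on the circle. Their density is $a(t)=\pi^{-1}(1-t^2)^{-1/2}$ on $(-1,1)$ and zero elsewhere. Put
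$$R=2\sqrt x,\qquad Y=Rc_1c_2,\qquad Z=Y+c_3,\qquad G(z)=\mathbb E\,\frac1{z-Z}.$$

Let $\mathbb H$ be the upper half-plane, and let $\Omega=\mathbb C\setminus\{z\in\mathbb R:|z|\ge1\}$. The map $J(w)=(w+w^{-1})/2$ sends $\mathbb H$ conformally onto $\Omega$. It sends the upper half of the unit disc onto the lower half-plane.

### Step 1: the generating function

For small $w$,
$$\frac1{1-2(Y+\cos\theta)w+w^2}=\sum_{j\ge0}\frac{(2Yw)^j}{(1-we^{i\theta})^{j+1}(1-we^{-i\theta})^{j+1}} .$$
Its average over $\theta$ is $\sum_{j,l\ge0}\binom{l+j}j^2(2Y)^jw^{j+2l}$.

The odd moments of $Y$ vanish, and $\mathbb E(2Y)^{2k}=\binom{2k}k^2x^k$. Put $j=2k$ and $l=n-k$, and use $\binom{n+k}{2k}\binom{2k}k=\binom nk\binom{n+k}k$. For small $w\neq0$ this gives
$$f(w):=\sum_{n\ge0}A_n(x)\,w^{2n+1}=\mathbb E\,\frac w{1-2Zw+w^2}=\frac12\,G(J(w)).\tag{7}$$

In Steps 2–4 we assume $x\ge1$, that is, $R\ge2$.

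### Step 2: boundary values on $(-1,1)$

For real $b$ and nonreal $z$, let
$$g_b(z)=\mathbb E\,(z-bc)^{-1}=(z^2-b^2)^{-1/2},$$
with the branch asymptotic to $1/z$. Then $G(z)=\mathbb E\,g_{Rc_1}(z-c_3)$.

For real $y\ne\pm b$, the two boundary values $g_b(y\pm i0)$ are complex conjugates. Their real part is $\operatorname{sgn}(y)(y^2-b^2)^{-1/2}$ if $|y|>|b|$, and zero otherwise. We also have the bounds
$$|g_b(y\pm i\varepsilon)|\le|y^2-b^2|^{-1/2},\qquad\int_{-2}^2|y^2-b^2|^{-1/2}\,dy=O\big(1+\big|\log|b|\big|\big).$$
Since $\log|c_1|$ is integrable, dominated convergence shows that $G(\,\cdot\pm i\varepsilon)$ converges in $L^1(-1,1)$ as $\varepsilon\downarrow0$. Call the limits $G_\pm$.

For $0<|y|<R$, the substitution $t=|y|u/R$ gives
$$\int_{|t|<|y|/R}\frac{a(t)\,dt}{\sqrt{y^2-R^2t^2}}=\mathbb E\,\frac1{\sqrt{R^2-y^2c^2}}=:h(y).$$
For $z\in(-1,1)$ we have $|z-c_3|<2\le R$. Hence, for almost every such $z$,
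$$G_+(z)+G_-(z)=2H(z),\qquad H(z):=\mathbb E\big[\operatorname{sgn}(z-c_3)\,h(z-c_3)\big].\tag{8}$$

### Step 3: continuation of $H$

For $0<u<2$ put $\Psi(u)=\int_{-1}^{u-1}h(u-1-t)\,a(t)\,dt$. Since $h$ and $a$ are even,
$$H(z)=\Psi(1+z)-\Psi(1-z).$$
The substitution $t=-1+\tau u$ gives
$$\Psi(u)=\frac1\pi\,\mathbb E\int_0^1\sqrt{\frac{u}{R^2-(1-\tau)^2c^2u^2}}\ \sqrt{\frac1{2-\tau u}}\ \frac{d\tau}{\sqrt\tau}.\tag{9}$$

Both radicands are positive for $0<u<2$. For $u\in\mathbb H$ and $0<\tau\le1$, both lie in $\mathbb H$. This is clear for the second. The first is the reciprocal of $R^2/u-(1-\tau)^2c^2u$, which has negative imaginary part.

With principal square roots, (9) therefore defines a holomorphic function on $\mathbb C\setminus\big((-\infty,0]\cup[2,\infty)\big)$, and $\Psi(\bar u)=\overline{\Psi(u)}$. For $u\in\mathbb H$, each square root has argument in $(0,\pi/2)$, so $\operatorname{Im}\Psi(u)\ge0$. It follows that $H$ extends holomorphically to $\Omega$, with $\operatorname{Im}H\ge0$ on $\mathbb H$.

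### Step 4: the representing measure

Define
$$\widetilde G(z)=\begin{cases}G(z),&\operatorname{Im}z<0,\\ 2H(z)-G(z),&\operatorname{Im}z>0.\end{cases}$$
By (8), the two pieces have the same boundary values on $(-1,1)$, locally in $L^1$. By the usual Morera argument, $\widetilde G$ extends holomorphically to $\Omega$.

The numbers $\operatorname{Im}G(z)$ and $\operatorname{Im}z$ have opposite signs. Together with Step 3, this gives $\operatorname{Im}\widetilde G\ge0$ throughout $\Omega$. By (7), the function $\frac12\widetilde G\circ J$ continues $f$ to all of $\mathbb H$, with $\operatorname{Im}f\ge0$.

Hence $\varphi(\zeta)=f(-1/\zeta)$ is holomorphic with nonnegative imaginary part on $\mathbb H$. Near infinity it is given by the convergent real series $-\sum_nA_n(x)\zeta^{-2n-1}$. Nevanlinna's representation theorem gives
$$\varphi(\zeta)=\int\frac{d\sigma(s)}{s-\zeta}$$
for a positive measure $\sigma$ with compact support in $\mathbb R$. Comparing coefficients, $A_n(x)=\int s^{2n}\,d\sigma(s)$. So $(A_n(x))$ is a Stieltjes moment sequence.

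### Step 5: failure for $0<x<1$

Now let $0<R<2$, and suppose that $A_n(x)=\int_0^\infty\lambda^n\,d\mu$. Since $A_n(x)$ grows at most exponentially, $\mu$ has compact support. Then $f(w)=\int w(1-\lambda w^2)^{-1}d\mu$ is holomorphic on $\mathbb H$.

By (7), $G$ continues holomorphically from the lower half-plane across $(-1,1)$. By Stieltjes inversion, $Z$ then has a real-analytic density $\rho$ on $(-1,1)$. We show that this fails at the point $R-1\in(-1,1)$.

The density $k$ of $Y$ vanishes for $|y|>R$. For $0<|y|<R$,
$$k(y)=\frac1\pi\int_{|t|>|y|/R}\frac{a(t)\,dt}{\sqrt{R^2t^2-y^2}}=\frac1\pi\,\mathbb E\,\frac1{\sqrt{y^2+(R^2-y^2)c^2}},$$
by the substitution $R^2t^2=y^2+(R^2-y^2)u^2$. So $k$ is smooth on $0<|y|\le R$ and has jumps of size $1/(\pi R)$ at $\pm R$.

Use a smooth cutoff to write $k=k_0+k_1$, where $k_0$ is supported very near $0$ and $k_1$ vanishes near $0$. Then $k_0*a$ is smooth near $R-1$, because $a$ is. The distributional derivative of $k_1$ is a bounded function plus $(\delta_{-R}-\delta_R)/(\pi R)$. Since $\rho=k*a$, near $R-1$ we get
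$$\rho'(z)=O(1)+\frac{a(z+R)-a(z-R)}{\pi R}.$$
As $z\downarrow R-1$, the term $a(z+R)$ stays bounded while $a(z-R)\to\infty$. This contradicts the analyticity of $\rho$. ∎

## References

1. L. L. Liu and Y. Wang, On the log-convexity of combinatorial sequences, *Adv. Appl. Math.* 39 (2007).
2. W. Y. C. Chen, L. X. W. Wang and A. L. B. Yang, Schur positivity and the $q$-log-convexity of the Narayana polynomials, *J. Algebraic Combin.* 32 (2010).
3. W. Y. C. Chen, R. L. Tang, L. X. W. Wang and A. L. B. Yang, The $q$-log-convexity of the Narayana polynomials of type B, *Adv. Appl. Math.* 44 (2010).
4. H. Gao, X.-B. Liu and W. Wang, The Eulerian transformation preserves log-convexity, arXiv:2611.29517.
5. Y. Liu and Y. Pei, Preservations of log-convexity on linear transformations, arXiv:2612.15581.
6. Y. Wang and B.-X. Zhu, Log-convex and Stieltjes moment sequences, *Adv. Appl. Math.* 81 (2016).
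7. A. D. Sokal, Coefficientwise total positivity (via continued fractions) for some Hankel matrices of combinatorial polynomials, talk at the Séminaire de Combinatoire Philippe Flajolet, Paris, 5 June 2014.
8. J. Salas and A. D. Sokal, The Graham–Knuth–Patashnik recurrence: symmetries and continued fractions, arXiv:2008.03070.
9. J. Salas, Log-concavity and log-convexity in the theory of the Graham–Knuth–Patashnik recurrences, arXiv:2607.04217.
10. M. Pétréolle, A. D. Sokal and B.-X. Zhu, Lattice paths and branched continued fractions, *Mem. Amer. Math. Soc.* (2023).
11. B.-X. Zhu, Stieltjes moment properties and continued fractions from combinatorial triangles, arXiv:2007.14924.
12. B.-X. Zhu, Coefficientwise Hankel-total positivity from a universal cumulant lifting, arXiv:2611.01172.
13. G. A. Edgar, The Apéry numbers as a Stieltjes moment sequence, arXiv preprint (2020).
14. S. Fallat, C. R. Johnson and A. D. Sokal, Total positivity of sums, Hadamard products and Hadamard powers: results and counterexamples, *Linear Algebra Appl.* 520 (2017).
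15. S. Karlin, *Total Positivity*, Vol. I, Stanford University Press, 1968.
16. W. Y. C. Chen, Context-free grammars, differential operators and formal power series, *Theoret. Comput. Sci.* 117 (1993).
17. J. F. C. Kingman, Random walks with spherical symmetry, *Acta Math.* 109 (1963).
18. C. Peters and J. Stienstra, A pencil of K3-surfaces related to Apéry's recurrence for $\zeta(3)$ and Fermi surfaces for potential zero, in *Lecture Notes in Math.* 1399, Springer, 1989.
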